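# Returning secretaries as one batch: short proofs of the Hoefer–Wilhelmi theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoefer and Wilhelmi showed that any α-approximation for weighted bipartite matching gives an online algorithm with ratio 0.5721α − o(1) when every candidate arrives twice in random order. They also gave a bound for k arrivals. We prove this theorem from scratch with one telescoping product and one integral. The proof needs no concentration inequality and gives the bound for every n, without the o(1) term. A separate section gives short proofs of their matroid postponement theorems, with exact formulas, and of their postponement lower bound.

## 1. The problem and the result

Let G be a bipartite graph with nonnegative edge weights w. One side is a set N of n *candidates*, and the other is a set V of *offline vertices*. The algorithm knows n and V in advance.

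Each candidate arrives k times, and the kn arrivals come in uniformly random order. A candidate reveals its edges at its first arrival. It can be matched, irrevocably, no later than its last arrival. Let OPT be the maximum weight of a matching in G. An algorithm has *ratio* c if its matching M satisfies E w(M) ≥ c·OPT on every instance.

We are given an offline α-approximation algorithm A. For S ⊆ N, it returns a matching A(S) between S and V whose weight is at least α times the best possible. As is standard [5], A(S) depends on the set S and not on its arrival order; shuffling the input before each call ensures this. If A is randomized, regard all the outputs A(S) as drawn in advance, independently of the arrivals.

### Previous results

For k = 1, Kesselheim, Radke, Tönnis and Vöcking [3] obtained the optimal ratio 1/e. Vardi [2] introduced returning candidates and gave the asymptotic ratio 9/16 for k = 2. The best ratios I know for k ≥ 2 are those of the main matching theorem of Hoefer and Wilhelmi [1, Theorem 2]:

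$$
0.5721\,\alpha-o(1)\quad\text{for }k=2,\qquad
\alpha\Big((1-2^{-k})^2-\frac{1}{4^k(2^k-1)^2}\Big)-o(1)\quad\text{for general }k.
$$

For bounds valid at every n, they use a second, recursive algorithm with smaller ratios, namely 0.5459α for k = 2 [1, Corollary 3]. I know of no later simplification of these proofs.

### What is new

**Theorem 1.** *Let n, k ≥ 1, let 0 < p < 1, and put q = 1 − (1−p)^k. There is an online algorithm, using A only as a black box, with ratio*

$$
\alpha\Big(q-p^k+p^k\ln\frac1q\Big).
$$

*In particular, for every n, there is an algorithm with ratio 0.5721α for k = 2, and one with ratio $(1-2^{-k})^2\alpha$ for every k.*

This implies both Theorem 2 and Corollary 3 of [1].

The proof in [1] treats the candidates in an initial sample by a two-stage coin-flipping argument. It treats the later candidates by estimates quoted from earlier work, and then applies Hoeffding's inequality to the number of sampled candidates. We simplify this in two ways.

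1. **One lemma covers both phases.** We count as the sample only those candidates who have already *left* at the cutoff. Those still present form an ordinary batch, processed by the same rule as everyone after them. The lemma for this rule is proved in full below.
2. **Averaging replaces concentration.** We compute the contribution of one fixed candidate. This removes Hoeffding's inequality, the error term, and the need for a second algorithm.

The algorithm is essentially that of [1], and the expression in Theorem 1 appears there as an asymptotic bound. Our lemma is a batch form of the backward analysis of [3]. Batches have been studied for the single-choice secretary problem [6]. Random time stamps go back to Bruss [4] and were used for returning candidates in [2].

## 2. Proof of Theorem 1

Throughout this section, 0/0 means 1.

### The batch rule

Let $S_0\subseteq S_1\subseteq\dots\subseteq S_m=N$ be a chain of sets, and write $s_i=|S_i|$.

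> In round i = 1, …, m, each candidate in $S_i\setminus S_{i-1}$ *requests* its edge in $A(S_i)$, if it has one. The request is granted unless its offline endpoint was requested in an earlier round.

The requests of one round belong to one matching, and each candidate requests at most once. So the granted edges form a matching.

**Lemma 2.** *If the chain is uniformly random among chains with given sizes $s_0,\dots,s_m$, then the expected weight granted in round i is at least*

$$
\frac{s_i-s_{i-1}}{n}\cdot\frac{s_0}{s_{i-1}}\cdot\alpha\,\mathrm{OPT}.
$$

*Proof.* We use one fact: given $S_h,\dots,S_m$, each member of $S_h$ lies in $S_{h-1}$ with probability $s_{h-1}/s_h$.

Restricting an optimal matching to $S_i$ shows that $\mathrm E\,w(A(S_i))\ge\frac{s_i}{n}\,\alpha\,\mathrm{OPT}$. Given $S_i$, each edge of $A(S_i)$ is requested in round i with probability $1-s_{i-1}/s_i$. So the requests of round i have expected weight at least $\frac{s_i-s_{i-1}}{n}\,\alpha\,\mathrm{OPT}$.

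Now fix v ∈ V, and let $B_h$ be the event that v is not requested in round h. Since v has at most one partner in $A(S_h)$,

$$
\Pr[B_h\mid S_h,\dots,S_m]\ge \frac{s_{h-1}}{s_h}.
$$

The sets $S_h,\dots,S_m$ determine all requests after round h. We can therefore apply this bound successively for h = 1, …, i−1, which gives

$$
\Pr[B_1\cap\dots\cap B_{i-1}\mid S_{i-1},\dots,S_m]\ \ge\ \prod_{h=1}^{i-1}\frac{s_{h-1}}{s_h}\ =\ \frac{s_0}{s_{i-1}}.
$$

This conditioning fixes the requests of round i, and each of them is granted with conditional probability at least $s_0/s_{i-1}$. ∎

### The algorithm

Draw kn independent uniform numbers in [0,1], sort them, and use them as the times of the successive arrivals. Since the arrival order is uniform, this is the same as giving every candidate k independent uniform times, independently of the other candidates. A candidate's first arrival time thus has distribution function

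$$
F(t)=1-(1-t)^k,\qquad\text{with }F(p)=q.
$$

Run the batch rule on the following chain.

- $S_0$ consists of the candidates whose **last** arrival is before time p.
- $S_1$ consists of the candidates whose **first** arrival is before time p.
- Each further set adds the next new candidate.

Round 1 is run at time p, when every member of $S_1\setminus S_0$ still has an arrival to come. Each later round is run when its candidate first arrives. So this is a valid online algorithm.

### Its value

Give a candidate u the *score* $c(u)=s_0/s_{i-1}$ if $u\in S_i\setminus S_{i-1}$, and $c(u)=0$ if $u\in S_0$. By symmetry among the candidates, the chain is uniformly random given its sizes. Summing Lemma 2 over the rounds and averaging over the sizes gives

$$
\mathrm E\,w(M)\ \ge\ \alpha\,\mathrm{OPT}\cdot\frac1n\sum_{u\in N}\mathrm E\,c(u).
$$

Fix u. With probability $q-p^k$, it lies in $S_1\setminus S_0$ and has score 1.

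Suppose instead that u first arrives at time t > p. Condition on t and on the set P of candidates seen before t. Then $S_0\subseteq P$ and $c(u)=|S_0|/|P|$. By independence between candidates, each member of P lies in $S_0$ with conditional probability $p^k/F(t)$. So the expected score is $p^k/F(t)$ if P is nonempty, and it is $1\ge p^k/F(t)$ if P is empty. Hence

$$
\mathrm E\,c(u)\ \ge\ q-p^k+\int_p^1\frac{p^k}{F(t)}\,F'(t)\,dt\ =\ q-p^k+p^k\ln\frac1q .
$$

For k = 2, take p = 0.49. Then q = 0.7399 and ln(1/q) > 0.3012, so the bound exceeds

$$
0.4998+0.2401\cdot0.3012>0.5721.
$$

For general k, take p = 1/2 and write $x=2^{-k}$. The bound is

$$
1-2x+x\ln\frac1{1-x}\ \ge\ 1-2x+x^2=(1-x)^2.
$$

This proves Theorem 1. ∎

**Remark.** We always run A on all seen candidates and all of V. The description in [1] restricts the later calls to the late candidates and the offline vertices left free after the sample, although the product in its analysis counts all seen candidates. The distinction matters. With one offline vertex and positive weights, the restricted rule would give the vertex, if free, to the first late candidate regardless of its weight.

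## 3. The postponement theorems

The second half of [1] studies a different model. Its matroid theorems have the longest proofs in that paper. This section reproves them, together with the lower bound, independently of Section 2.

A pool initially contains all n candidates, who have distinct positive weights. At each step, a uniformly random member of the pool arrives and reveals its weight. The algorithm may then accept or reject any candidates it has seen, and these leave the pool. It must end with an optimal feasible set.

An arrival is a *return* if the candidate has been seen before. It is a *postponement* if the candidate stays in the pool afterwards. Both are called postponements in [1]: the proof of Theorem 8 there counts returns, while the proof of Theorem 9 counts postponements in our sense. We keep the two counts separate.

### Matroids

Let the feasible sets form a known matroid on N, with rank function rk and rank r, where 0 < r < n. By the greedy algorithm, an element belongs to the optimal basis exactly when the heavier elements do not span it.

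Let K be the set of seen candidates and U = N∖K. For e ∈ K, let $K_e$ be the set of seen candidates heavier than e. The set of all candidates heavier than e lies between $K_e$ and $K_e\cup U$, and both extremes are possible. The algorithm MaintainOPT of [1] decides each seen candidate as soon as its fate is certain. It therefore

- rejects e once $e\in\operatorname{span}(K_e)$;
- accepts e once $e\notin\operatorname{span}(K_e\cup U)$.

Both conditions persist as K grows. Call e ∈ K *pending* if neither holds. Write $H_j=\sum_{i=1}^j 1/i$, with $H_0=0$.

**Theorem 3** (implies [1, Theorem 8]). *Let r′ = min(r, n−r) and*

$$
B=\sum_{i=1}^{n-1}\frac{\min(i,\,n-i,\,r')}{i}.
$$

*In expectation, MaintainOPT has at most B returns and at most 2B postponements. Both bounds are equalities for the uniform matroid. Moreover, B < n and B = Θ(r′ ln(n/r′)).*

*Proof.* Add the elements of K in decreasing order of weight, starting from the empty set. The rank rises exactly at the elements that are not rejected, so there are rk(K) of these. If we start from U instead, the rank rises exactly at the accepted elements, so there are r − rk(U) of those. The number of pending elements is therefore

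$$
\lambda(K)=\operatorname{rk}(K)+\operatorname{rk}(U)-r,
$$

which is the usual connectivity function of the matroid. For |K| = i,

$$
\lambda(K)\le\min(i,r)+\min(n-i,r)-r=\min(i,\,n-i,\,r'),
$$

with equality for the uniform matroid.

Condition on the set K of the first i candidates seen, where i < n. Until the next new candidate arrives, the pool holds λ(K) pending candidates and n−i unseen ones. So this period has λ(K)/(n−i) returns in expectation, and each is a postponement. Also, the i-th new candidate is uniform in K, so its first arrival is a postponement with probability λ(K)/i.

Nothing is pending once K = N. Summed over i, each of the two contributions is at most B, using the substitution i ↦ n−i for the first. Both equal B for the uniform matroid.

Every term of B is at most 1, so B < n. The first r′ terms equal 1. The others are at most r′/i, with equality for i ≤ n−r′. Thus

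$$
r'(1+H_{n-r'}-H_{r'})\le B\le r'(1+H_n-H_{r'}).
$$

Since r′ ≤ n/2, both sides are Θ(r′ ln(n/r′)). ∎

### Individual candidates

We now use the classical Poisson embedding of coupon collecting [7]. Give each candidate an independent Poisson clock of rate 1. A ring counts as an arrival if the candidate is still in the pool. By memorylessness, this reproduces the arrival process.

Fix a candidate u and a set of b other candidates. Let T be the first time at which a distinct members of this set have rung. While i of these b clocks have not yet rung, the expected wait for the next of them is 1/i. Since T is independent of u's clock,

$$
\mathrm E[\text{number of rings of }u\text{ before }T]=\mathrm E\,T=H_b-H_{b-a}.\tag{1}
$$

**Theorem 4** (exact form of [1, Theorem 9]). *In the uniform matroid of rank r, the number $R_j$ of postponements of the j-th heaviest candidate under MaintainOPT satisfies*

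$$
\mathrm E\,R_j=
\begin{cases}
H_{n-j}-H_{r-j}\ \le\ 1+\ln\dfrac{n-j}{r-j+1}, & j\le r,\\[2ex]
H_{j-1}-H_{j-r-1}\ \le\ 1+\ln\dfrac{j-1}{j-r}, & j>r.
\end{cases}
$$

*Proof.* If j ≤ r, the candidate is never rejected. It can be accepted exactly when at least n−r of the n−j lighter candidates have been seen.

If j > r, the candidate is never accepted. It can be rejected exactly when at least r of the j−1 heavier candidates have been seen.

In each case, its postponements are exactly its rings before that moment. Apply (1) with (a,b) = (n−r, n−j) or (r, j−1), respectively. The inequalities follow from $H_b-H_{b-a}\le 1+\ln\frac{b}{b-a+1}$. ∎

This replaces the phase analysis and hypergeometric tail estimates in [1].

### The lower bound

Identity (1) also gives [1, Theorem 11], using the instance from that paper. Consider maximum-weight independent set in a complete multipartite graph with parts of size s and a unique heaviest part.

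An algorithm that is always optimal can never accept any of the n−s vertices outside the heaviest part. Nor can it reject such a vertex before seeing the other s−1 vertices of its part, because an unseen weight could make that part the heaviest.

By (1) with a = b = s−1, the algorithm has at least $(n-s)H_{s-1}$ postponements in expectation. Discounting first arrivals, it has at least $(n-s)(H_{s-1}-1)$ returns in expectation. For s = 3 ln n, up to rounding, both counts are Ω(n ln ln n), although the optimum has only s elements. ∎
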